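\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HL}{\operatorname{HausLip}}
\newcommand{\odim}{\operatorname{odim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropy, Hausdorff dimension and Lipschitz constants\\ for a map on a compact metric space}
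\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological entropy of a Lipschitz map is at most the Hausdorff dimension of the space times the logarithm of the Lipschitz constant. We determine the infimum of this product over all compatible metrics, for every continuous map $f$ of a compact metrizable space. It equals $\htop(f)$ if a topological invariant $\odim(f)$ is finite, and it is infinite otherwise. The first case includes all smooth maps of compact manifolds, all homeomorphisms of finite-dimensional compacta, and all continuous maps of tame graphs and dendrites. More precisely, for each $\lambda>1$ there is a metric with Lipschitz constant at most $\lambda$ and Hausdorff dimension at most $\odim(f)+\htop(f)/\log\lambda$, and this bound is sharp. Every tame graph map of finite positive entropy has Lipschitz constant exactly $e^{\htop(f)}$ in some metric of Hausdorff dimension one. These results answer questions of Barto\v s, Bobok, Pyrih, Roth and Vejnar, and of Roth and Roth.

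\medskip
\noindent\emph{Classification:} Primary 37B40; Secondary 37C45, 37E25, 37B45, 54F45.

\noindent\emph{Keywords:} entropy, Hausdorff dimension, Lipschitz constant, HausLip constant, tame graph, Suslinian continuum.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper decides when the entropy of a map can be recovered from the Hausdorff dimension and the Lipschitz constant by a good choice of metric. We show that it can as soon as there is one compatible metric in which both quantities are finite, and we give a topological criterion for such a metric to exist. On a tame graph we construct an optimal metric for every continuous map of finite positive entropy. We also identify the Peano continua on which the entropy of every map can be recovered in this way.

Throughout, $X$ is a nonempty compact metrizable space and $f\colon X\to X$ is continuous. A metric on $X$ is \emph{compatible} if it induces the topology. For such a metric $d$ we write $\HD_d(X)$ for the Hausdorff dimension and $\Lip_d(f)$ for the least Lipschitz constant. The covering dimension is $\dim X$, and $\log^+=\max\{\log,0\}$.

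By a theorem of Parry \cite{Par}, a transitive piecewise monotone interval map is conjugate to a map of constant slope $e^{\htop(f)}$. Alsed\`a and Misiurewicz \cite{AM} proved a version for finite graphs. Such a model gives a metric of dimension one in which the Lipschitz constant is $e^{\htop(f)}$. The following inequality of Dai, Zhou and Geng shows that no metric does better.

\begin{theorem}[\cite{DZG,Mi}]\label{t:DZG}
If $d$ is a compatible metric with $\HD_d(X)$ and $\Lip_d(f)$ finite, then
$\htop(f)\le \HD_d(X)\cdot\log^+\Lip_d(f)$.
\end{theorem}

Beyond the piecewise monotone case, constant slope models need not exist. Bobok and Roth \cite{BR} even found interval maps for which the Lipschitz constants of all conjugate interval maps stay bounded away from $e^{\htop(f)}$. One is therefore led to allow arbitrary compatible metrics.

\subsection{The HausLip constant}

Following Roth and Roth \cite{RR}, put
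\[
\HL(X,f)=\inf_d\ \HD_d(X)\cdot\log^+\Lip_d(f),
\]
where $d$ ranges over the compatible metrics with $\HD_d(X)<\infty$ and $\Lip_d(f)<\infty$, and $\inf\emptyset=\infty$. This is a conjugacy invariant, and it is at least $\htop(f)$.

Equality with the entropy is known for subshifts, linear maps of tori and positively expansive maps \cite{RR}, the last case building on work of Fathi \cite{Fa}. It is also known for piecewise monotone and for $C^\infty$ interval maps \cite{BR,RR}, and for locally eventually onto countably Markov maps of tame graphs \cite[Theorem 5.4]{BBPRV}. It fails for maps of finite entropy on the Hilbert cube, where every metric has infinite dimension \cite{RR}.

Barto\v s, Bobok, Pyrih, Roth and Vejnar \cite[Question 5.5]{BBPRV} asked whether equality holds for all mixing countably Markov maps of tame graphs, and noted that this was unknown even on the interval. Roth and Roth \cite[Section 2]{RR} asked whether some interval map has HausLip constant larger than its entropy.

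\subsection{Main goal and structure of exposition}

Our aim is to answer the general question: \emph{for which continuous maps is $\HL(X,f)=\htop(f)$, and what is its value for the others?}

Section~\ref{s:odim} introduces the orbit dimension $\odim(f)$. Section~\ref{s:main} proves the main theorem, which implies that $\HL(X,f)=\htop(f)$ if $\odim(f)<\infty$, and $\HL(X,f)=\infty$ otherwise. Section~\ref{s:tame} finds optimal metrics on tame graphs. Section~\ref{s:peano} treats Peano continua, and yields in particular a map of the square with zero entropy and infinite HausLip constant.

Two of our tools come from earlier work. Putting the iterates of boundaries in general position is an idea of Kulesza \cite{Ku} and Lindenstrauss \cite{Li95}, used there for homeomorphisms. Finding a metric of small dimension by successive approximation or Baire category goes back to Pontryagin and Schnirelmann \cite{PS}. It has been used for mean dimension and related invariants in \cite{Li99,LT,GPW}, where the quantity minimized is different from ours. The main difficulty here is that $f$ may be noninvertible and may have continua of periodic points, which boundaries cannot avoid. It is dealt with in Subsections~\ref{ss:values} and~\ref{ss:patterns}. Our references for dimension theory and continuum theory are \cite{En} and \cite{Nad}.

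\section{The orbit dimension of a map}\label{s:odim}

By a \emph{pair} we mean an ordered pair $(A,B)$ of disjoint closed subsets of $X$. A \emph{separator} for it is a closed set $C$ such that $X\setminus C$ is the union of two disjoint open sets, the \emph{sides} of $C$, containing $A$ and $B$ respectively. Orbits are forward orbits.

\begin{definition}
Pairs $(A_l,B_l)$ together with integers $n_l\ge0$, $l=1,\dots,k$, form an \emph{essential family of size $k$} if
\[
f^{-n_1}(C_1)\cap\dots\cap f^{-n_k}(C_k)\ne\emptyset
\]
for every choice of separators $C_l$ for $(A_l,B_l)$. The \emph{orbit dimension} $\odim(f)\in\{0,1,\dots,\infty\}$ is the supremum of the sizes of essential families, or $0$ if there are none.
\end{definition}

A subfamily of an essential family is essential. If all $n_l$ are required to be $0$, the same definition gives $\dim X$, by the Eilenberg--Otto theorem \cite[\S1.7]{En}.

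A map is \emph{light} if all its fibers are totally disconnected. The space $X$ is \emph{Suslinian} if it contains no uncountable family of pairwise disjoint nondegenerate continua. Dendrites are Suslinian, and so are tame graphs (see Section~\ref{s:tame}).

\begin{proposition}\label{p:odim}
We always have $\dim X\le\odim(f)$. Moreover:
\begin{itemize}
\item[(i)] If $d$ is a compatible metric with $\Lip_d(f)<\infty$, then $\odim(f)\le\HD_d(X)$.
\item[(ii)] If $f$ is light, then $\odim(f)=\dim X$.
\item[(iii)] If $X$ is Suslinian, then $\odim(f)\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertion is the Eilenberg--Otto theorem.

(i) Take an essential family of size $k$. The sets $A_l,B_l$ are nonempty, and $\{x\colon d(x,A_l)=t\}$ is a separator whenever $0<t<\dist(A_l,B_l)$. So the image of the Lipschitz map $x\mapsto(d(f^{n_l}x,A_l))_{l=1}^k$ contains an open subset of $\mathbb R^k$. Hence $\HD_d(X)\ge k$.

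For the other two parts we use the separation theorem: if $Z\subset X$ and $\dim Z\le j$ with $j\ge 0$, then every pair has a separator $C$ with $\dim(C\cap Z)\le j-1$ \cite[\S1.5]{En}.

(ii) Let $m=\dim X<\infty$, and take $m+1$ pairs with $n_0\ge\dots\ge n_m$. The iterates of $f$ are light, so by Hurewicz's theorem \cite[\S1.12]{En} the preimage of a closed set $Z$ under an iterate has dimension at most $\dim Z$. We can therefore choose separators $C_0,\dots,C_m$ in turn so that the sets
\[
Z_0=C_0,\qquad Z_l=C_l\cap f^{-(n_{l-1}-n_l)}(Z_{l-1})
\]
satisfy $\dim Z_l\le m-l-1$. Then $\bigcap_lf^{-n_l}(C_l)=f^{-n_m}(Z_m)=\emptyset$.

(iii) Take two pairs with $n_0\ge n_1$, and a continuous $\omega$ equal to $0$ on $A_0$ and $1$ on $B_0$. The compact sets $f^{-(n_0-n_1)}(\omega^{-1}(t))$, $0<t<1$, are pairwise disjoint. One of them contains no nondegenerate continuum, so it has dimension at most $0$ and misses some separator $C_1$ for $(A_1,B_1)$. Take $C_0=\omega^{-1}(t)$ for this $t$.
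\end{proof}

Suppose that $D=\odim(f)$ is finite. A finite family $(\chi_j)_{j\in\Lambda}$ of continuous real functions on $X$ is \emph{in general position} if for every $x\in X$
\[
\card\{(j,y)\colon j\in\Lambda,\ y\in\{x,fx,f^2x,\dots\},\ \chi_j(y)=0\}\le D.
\]
We count points of the orbit here, not times. A periodic point is counted once although it is visited infinitely often.

\begin{lemma}\label{l:gp}
The families in general position are dense in $C(X)^\Lambda$.
\end{lemma}

\begin{proof}
First take $\psi_0,\dots,\psi_D\in C(X)$, integers $n_0,\dots,n_D\ge0$ and $\delta>0$. Choose separators $C_l$ for the pairs $(\{\psi_l\le-\delta\},\{\psi_l\ge\delta\})$ with $\bigcap_lf^{-n_l}(C_l)=\emptyset$. Put
\[
\psi_l'=\pm\bigl(\max\{|\psi_l|-\delta,0\}+\min\{\delta,\dist(\cdot,C_l)\}\bigr),
\]
with the minus sign on the first side of $C_l$ and the plus sign on the second (here $\dist(\cdot,\emptyset)=\infty$). Then $\psi_l'$ is continuous, $\|\psi'_l-\psi_l\|\le2\delta$, and the zero set of $\psi_l'$ is $C_l$. So the functions $\psi_l'\circ f^{n_l}$ have no common zero.

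Fix a countable family of compact sets containing a neighborhood base at each point. Consider a member $K$ of it, indices $j_0,\dots,j_D\in\Lambda$ and integers $n_0,\dots,n_D\ge 0$ such that $f^{n_l}(K)\cap f^{n_{l'}}(K)=\emptyset$ whenever $l\ne l'$ and $j_l=j_{l'}$. The families $(\chi_j)$ for which the functions $\chi_{j_l}\circ f^{n_l}$ have no common zero in $K$ form an open set. This set is dense. Indeed, apply the first paragraph to $\psi_l=\chi_{j_l}$, and use Tietze's theorem to change each $\chi_j$ by at most $2\delta$ so that it equals $\psi_l'$ on $f^{n_l}(K)$ whenever $j_l=j$.

There are countably many choices of $K$, $(j_l)$ and $(n_l)$. By Baire's theorem the corresponding open sets have dense intersection, and every family in the intersection is in general position.
\end{proof}

\begin{remark}\label{r:thin}
Suppose that finitely many continuous functions on a compact space are given, and at most $D$ of them vanish at any one point. Then for all small $w>0$, at most $D$ of them have absolute value $\le w$ at any one point. This is because the maximum of the absolute values of any $D+1$ of them has a positive minimum.
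\end{remark}

\section{Metrics with a prescribed Lipschitz constant}\label{s:main}

\subsection{Statement of main results}

For $\lambda>1$ let $\Delta_f(\lambda)$ be the infimum of $\HD_d(X)$ over the compatible metrics with $\Lip_d(f)\le\lambda$.

\begin{theorem}\label{t:main}
For every continuous $f\colon X\to X$ and every $\lambda>1$,
\[
\max\Bigl\{\odim(f),\frac{\htop(f)}{\log\lambda}\Bigr\}\le\Delta_f(\lambda)\le\odim(f)+\frac{\htop(f)}{\log\lambda}.
\]
If the right-hand side is finite, there is a compatible metric $d$ with $\Lip_d(f)\le\lambda$ and $\HD_d(X)\le\odim(f)+\htop(f)/\log\lambda$.
\end{theorem}

For this metric $\HD_d(X)\log^+\Lip_d(f)\le\htop(f)+\odim(f)\log\lambda$. Letting $\lambda\to1$, and using Theorem~\ref{t:DZG} and Proposition~\ref{p:odim}, we obtain the following.

\begin{corollary}\label{c:dich}
For every continuous $f\colon X\to X$,
\[
\HL(X,f)=\begin{cases}\htop(f)&\text{if }\odim(f)<\infty,\\ \infty&\text{if }\odim(f)=\infty.\end{cases}
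\]
\end{corollary}

\begin{corollary}\label{c:classes}
The equality $\HL(X,f)=\htop(f)$ holds in each of the following cases.
\begin{itemize}
\item[(i)] The map $f$ is Lipschitz for some compatible metric of finite Hausdorff dimension. This includes all $C^1$ maps of compact manifolds.
\item[(ii)] The space $X$ is finite-dimensional and $f$ is light, for instance a homeomorphism.
\item[(iii)] The space $X$ is Suslinian, for instance an interval, a tame graph or a dendrite.
\end{itemize}
\end{corollary}

Part (iii) answers both questions recalled in the introduction. Letting $\lambda\to\infty$ instead, we get a version for maps of Szpilrajn's theorem \cite{Sz} that $\dim X=\inf_d\HD_d(X)$.

\begin{corollary}
If $\htop(f)<\infty$, then $\odim(f)$ is the infimum of $\HD_d(X)$ over the compatible metrics for which $f$ is Lipschitz.
\end{corollary}

The lower bound in Theorem~\ref{t:main} is Theorem~\ref{t:DZG} combined with Proposition~\ref{p:odim}(i). We turn to the upper bound. In Subsections~\ref{ss:values}--\ref{ss:end} we write $D=\odim(f)$ and $h=\htop(f)$, and assume that both are finite. We fix a compatible metric $d_0$.

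The plan is to construct functions whose values along an orbit segment of length $N$ can be described cheaply, up to an error $\lambda^{-N}$. The description has two parts. The first says which values occur, and has about $\lambda^{DN}$ possibilities. The second says when each value occurs, and has about $e^{hN}$ possibilities.

\subsection{From Urysohn functions to metrics}

A \emph{Urysohn family} for a finite family of pairs $(A_i,B_i)_{i\in I}$ is a family $u=(u_i)_{i\in I}$ of continuous functions $X\to[0,1]$ with $u_i=0$ on $A_i$ and $u_i=1$ on $B_i$.

Let $\varphi\colon X\to[0,1]$ be continuous and $k\ge1$. The \emph{$k$-level pairs} of $\varphi$ are
\[
(\{\varphi\le(m-1)/k\},\ \{\varphi\ge m/k\}),\qquad m=1,\dots,k.
\]
If $(v_m)$ is a Urysohn family for them, we call $\varphi'=\frac1k\sum_mv_m$ the associated \emph{staircase}. It satisfies
\begin{equation}\label{e:stair}
\varphi(y)\in\Bigl[\frac{m-1}k,\frac mk\Bigr]\quad\Longrightarrow\quad\varphi'(y)=\frac{m-1+v_m(y)}k.
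\end{equation}
In particular $\|\varphi'-\varphi\|\le1/k$. Also $\varphi'=\varphi$ wherever $\varphi$ equals $0$ or $1$.

\begin{lemma}\label{l:baire}
Let $\lambda>1$ and $s_0\ge0$. Suppose that for every $s>s_0$ and every finite family of pairs there are arbitrarily large $N$ with the following property. There are a Urysohn family $u$ and a cover of $X$ by at most $\lambda^{sN}$ sets such that
\begin{equation}\label{e:osc}
|u_i(f^nx)-u_i(f^ny)|\le\lambda^{n-N}\qquad(i\in I,\ 0\le n<N)
\end{equation}
whenever $x,y$ lie in the same set. Then some compatible metric $d$ has $\Lip_d(f)\le\lambda$ and $\HD_d(X)\le s_0$.
\end{lemma}

\begin{proof}
Let $E$ be the space of sequences $\Phi=(\varphi_j)_{j\ge1}$ of continuous functions $X\to[0,1]$, with the complete metric $\sup_j2^{-j}\|\varphi_j-\varphi_j'\|$. Put
\[
d_\Phi(x,y)=\sup_{j\ge1,\ n\ge0}2^{-j}\lambda^{-n}|\varphi_j(f^nx)-\varphi_j(f^ny)|.
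\]
This is a continuous pseudometric with $d_\Phi(fx,fy)\le\lambda d_\Phi(x,y)$. It depends continuously on $\Phi$, uniformly in $x$ and $y$.

For each $k$, the set of $\Phi$ with $d_\Phi>0$ on the compact set $\{(x,y)\colon d_0(x,y)\ge1/k\}$ is open. It is dense, since coordinates of large index can be changed at will. So for a residual set of $\Phi$ the function $d_\Phi$ is a continuous metric, and by compactness it is compatible.

For rational $s>s_0$ and $N_0\ge1$, consider the set of $\Phi$ such that, for some $N\ge N_0$, the space $X$ is covered by at most $\lambda^{sN}$ sets of $d_\Phi$-diameter less than $\lambda^{-N}$. This set is open. To see that it is dense, take any $\Phi$ and a large $k$, and apply the hypothesis to the $k$-level pairs of $\varphi_1,\dots,\varphi_k$ all together. Replace these $k$ functions by the resulting staircases, and the others by $0$. The new sequence is within $1/k$ of $\Phi$. By \eqref{e:osc}, each set of the cover has diameter at most $\lambda^{-N}/2$ for the new pseudometric.

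By Baire's theorem some $\Phi$ lies in all these sets and gives a compatible metric. For it the $s$-dimensional Hausdorff measure of $X$ is at most $1$ for every rational $s>s_0$.
\end{proof}

\subsection{Urysohn functions with few values}\label{ss:values}

Given a finite family of pairs, choose $\gamma>0$ with $\dist(A_i,B_i)>4\gamma$ for all $i$. Put $c_i(z)=1$ if $\dist(z,B_i)\le2\gamma$, and $c_i(z)=0$ otherwise. Then
\begin{equation}\label{e:digit}
\text{if }d_0(y,z)\le2\gamma,\text{ then }c_i(z)=0\text{ for }y\in A_i\text{ and }c_i(z)=1\text{ for }y\in B_i.
\end{equation}

Let $F\subset U\subset X$ with $F$ closed and $U$ open. A \emph{frame} for $(F,U)$ consists of functions $\chi_0,\dots,\chi_r\in C(X)$ and points $z_1,\dots,z_r$ such that:
\begin{itemize}
\item $\chi_0>0$ on $F$ and $\chi_0<0$ outside $U$;
\item for $l\ge1$, $\chi_l<0$ on $F$ and outside the open $\gamma$-ball about $z_l$;
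\item $\max_{0\le l\le r}\chi_l>0$ on $X$.
\end{itemize}
To obtain a frame, choose $\chi_0$ and then cover the compact set $\{\chi_0\le0\}$ by small balls away from $F$. The conditions persist under small perturbations of the functions. Note that no $\chi_l$ vanishes on $F$.

We use the cutoff $\sigma(t)=\min\{1,\max\{0,t/w\}\}$, where the width $w>0$ is always chosen last. We begin with eventually periodic orbits.

\begin{lemma}\label{l:Q}
Let $q\ge1$, $M\ge0$, $P=\Fix(f^q)$ and $Q=f^{-M}(P)$. Every finite family of pairs has a Urysohn family $b$ such that, for each $x\in Q$, the set $\{b_i(f^nx)\colon i\in I,\ n\ge0\}$ has at most $D$ elements in $(0,1)$.
\end{lemma}

\begin{proof}
We may assume $P\neq\emptyset$. We have $f(Q)\subset Q$, and $\pi=f^{Mq}|_Q$ is a retraction of $Q$ onto $P$ commuting with $f$. Choose an open $U\supset P$ with $d_0(y,\pi y)<\gamma$ for $y\in U\cap Q$, and a frame $(\chi_l,z_l)$ for $(P,U)$.

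The map $f|_P$ is a homeomorphism of finite order. So each orbit in $P$ has arbitrarily small invariant open neighborhoods in $P$. Hence we can cover $P$ by finitely many invariant relatively open sets $V_m$, each carrying a locally constant map $g_m\colon V_m\to P$ with $d_0(z,g_mz)<\gamma$. (Near a given orbit, let $g_m$ be the nearest point of that orbit.) Choose $\theta_m\in C(X)$ with $\theta_m<0$ on $P\setminus V_m$ and $\max_m\theta_m>0$ on $P$. By Lemma~\ref{l:gp} we may assume that the $\chi_l$ and the $\theta_m$ together are in general position.

For $y\in Q$ put
\begin{gather*}
\tau_m(y)=\max_{0\le n<q}\sigma(\theta_m(f^n\pi y)),\qquad
\rho_m(y)=\min\{\sigma(\chi_0(y)),\tau_m(y)\},\\
b_i(y)=\max\Bigl\{\max_{l\ge1}c_i(z_l)\,\sigma(\chi_l(y)),\ \max_mc_i(g_m\pi y)\,\rho_m(y)\Bigr\}.
\end{gather*}
Here a term with $\pi y\notin V_m$ is taken to be $0$. Since $\rho_m$ vanishes near every such $y$, the function $b_i$ is continuous on $Q$. Note that $\tau_m\circ f=\tau_m$.

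If $\sigma(\chi_l(y))>0$ with $l\ge1$, then $d_0(y,z_l)<\gamma$. If $\rho_m(y)>0$, then $d_0(y,g_m\pi y)<2\gamma$. For small $w$, at every $y\in Q$ one of these cutoffs equals $1$. By \eqref{e:digit}, $b_i=0$ on $A_i\cap Q$ and $b_i=1$ on $B_i\cap Q$. Tietze's theorem extends $b$ to a Urysohn family on $X$.

Now consider the following continuous functions on $Q$:
\[
\chi_l\circ f^n\quad(0\le l\le r,\ 0\le n<M),\qquad e_m=\min_{0\le n<q}|\theta_m\circ f^n\circ\pi|.
\]
A zero of $\chi_l$ in $Q$ lies outside $P$. It is therefore not periodic, and an orbit visits it at most once. Also $\pi x$ lies in the orbit of $x$. So by general position at most $D$ of these functions vanish at any $x\in Q$. Take $w$ small enough for Remark~\ref{r:thin} to apply to them, and also so that $|\chi_l|>w$ on $P$ for all $l$.

Let $x\in Q$ and $0<b_i(f^nx)<1$. Either this value is $\sigma(\chi_l(f^nx))$ for some $l\ge 0$, in which case $|\chi_l(f^nx)|<w$ and so $n<M$. Or it is $\tau_m(x)$ for some $m$, in which case $e_m(x)<w$. There are thus at most $D$ such values.
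\end{proof}

Fix $N\ge1$ and let $P=\Fix(f^{N!})$. For a Urysohn family $a$ write
\[
a[x]=\{a_i(f^nx)\colon i\in I,\ 0\le n<N\}.
\]
We say that $a[x]$ is \emph{within $\eta$ of} a set $T$ if each of its elements is at distance at most $\eta$ from some element of $T$.

\begin{lemma}\label{l:step}
Let $M\ge0$, $Q=f^{-M}(P)$, $\eta>0$, and let $U\supset Q$ be open. For every finite family of pairs there are a Urysohn family $a$ and an open set $U'\supset Q$ with the following properties. For each $x\in X$ the set $a[x]$ is within $\eta$ of $\{0,1\}\cup T$, where $T\subset[0,1]$ has at most $2D$ elements. If $x\in U'$, or if $f^nx\notin U$ for all $0\le n<N$, then $D$ elements suffice.
\end{lemma}

\begin{proof}
Let $b$ be given by Lemma~\ref{l:Q}. Shrinking $U$ only strengthens the claim. So we may assume that for every $y\in U$ there is $z\in Q$ with
\begin{equation}\label{e:shadow}
|b_i(f^ny)-b_i(f^nz)|\le\eta\qquad(i\in I,\ 0\le n<N).
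\end{equation}
Take a frame for $(Q,U)$ in general position, and put
\[
a_i=\max\Bigl\{\min\{b_i,\sigma\circ\chi_0\},\ \max_{l\ge1}c_i(z_l)\,\sigma\circ\chi_l\Bigr\}.
\]
For small $w$ this is a Urysohn family, by \eqref{e:digit}, and $a=b$ on an open set $O\supset Q$.

A point occurring twice among $x,\dots,f^{N-1}x$ lies in $P\subset Q$, where no $\chi_l$ vanishes. So at most $D$ of the functions $\chi_l\circ f^n$, $0\le l\le r$, $0\le n<N$, vanish at any point. Take $w$ small enough for Remark~\ref{r:thin} to apply to them.

Each element of $a[x]\cap(0,1)$ is of the form $\sigma(\chi_l(f^nx))$, or of the form $b_i(f^nx)$ with $f^nx\in U$. There are at most $D$ elements of the first form. For those of the second form, apply \eqref{e:shadow} to the first point $y$ of the orbit of $x$ that lies in $U$. By Lemma~\ref{l:Q}, they are within $\eta$ of a set consisting of $0$, $1$ and at most $D$ further numbers.

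This gives the bound $2D$. If $x,\dots,f^{N-1}x$ avoid $U$, the second form does not occur. Finally put $U'=U\cap\bigcap_{0\le n<N}f^{-n}(O)$. For $x\in U'$ we have $a[x]=b[x]$, so only the second form is needed.
\end{proof}

The bound $2D$ would suffice for Corollary~\ref{c:dich}. To reach the sharp constant, we build the functions one base-$k$ digit at a time. We arrange that each point needs $2D$ values for at most one digit.

\begin{proposition}\label{p:values}
Let $R,N\ge1$ and $k\ge2$ be integers, and put $C_R=2(4D+4)^R$. For every finite family of pairs there are a Urysohn family $a$ and a collection $\mathcal T$ of subsets of $[0,1]$ such that:
\begin{itemize}
\item[(i)] each $T\in\mathcal T$ contains $0$ and $1$ and has at most $C_R$ elements;
\item[(ii)] $\card\mathcal T\le R\,k^{D(R+1)}$;
\item[(iii)] for each $x\in X$, the set $a[x]$ is within $k^{-R}$ of some $T\in\mathcal T$.
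\end{itemize}
\end{proposition}

\begin{proof}
We construct Urysohn families $a^j$ and sets $T_j(x)$, $j=0,\dots,R$, such that $\{0,1\}\subset T_j(x)\subset k^{-j}\mathbb Z\cap[0,1]$ and $a^j[x]$ is within $k^{-j}$ of $T_j(x)$. Let $a^0$ be any Urysohn family and $T_0(x)=\{0,1\}$.

Put $Q_j=f^{-(R-j)N}(P)$ for $1\le j\le R$. Since $f(P)\subset P$, we have $f^{-n}(Q_j)\subset Q_{j'}$ whenever $j'<j$ and $0\le n<N$. Stage $j$ will produce an open set $U_j'\supset Q_j$. Suppose the stages before $j$ are complete. By compactness there is an open set $U_j\supset Q_j$ with
\begin{equation}\label{e:nest}
f^{-n}(U_j)\subset U'_{j'}\qquad(1\le j'<j,\ 0\le n<N).
\end{equation}
Apply Lemma~\ref{l:step} to the $k^{j-1}$-level pairs of all the functions $a_i^{j-1}$, with $Q=Q_j$, $U=U_j$ and $\eta=1/(2k)$. We get a Urysohn family $v=(v_{i,m})$ and the set $U_j'$. Let $a_i^j$ be the associated staircases. They form a Urysohn family for the original pairs.

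Call $j$ \emph{bad for $x$} if $x\notin U_j'$ and $f^nx\in U_j$ for some $0\le n<N$. After rounding, $v[x]$ is within $1/k$ of a set $S_j(x)\subset k^{-1}\mathbb Z\cap[0,1]$. This set consists of $0$, $1$ and at most $D$ further elements, or at most $2D$ if $j$ is bad for $x$. Put
\[
T_j(x)=[0,1]\cap\bigl\{t+k^{-(j-1)}(t'-e)\colon t\in T_{j-1}(x),\ t'\in S_j(x),\ e\in\{0,1\}\bigr\}.
\]
For $y=f^nx$ with $n<N$, the number $a_i^{j-1}(y)$ lies in an interval $k^{-(j-1)}[m-1,m]\subset[0,1]$ with an endpoint $t\in T_{j-1}(x)$. By \eqref{e:stair}, $a_i^j(y)=t+k^{-(j-1)}(v_{i,m}(y)-e)$ for some $e\in\{0,1\}$. So $a^j[x]$ is within $k^{-j}$ of $T_j(x)$, which completes stage $j$.

Let $a=a^R$ and $\mathcal T=\{T_R(x)\colon x\in X\}$. Then (iii) holds, and (i) follows from $\card T_j(x)\le2(2D+2)\card T_{j-1}(x)$.

If $j$ is bad for $x$, then by \eqref{e:nest} no $j'<j$ is bad for $x$. So each $x$ has at most one bad index. There are at most $k^D$ possible sets $S_j(x)$ for an index that is not bad, and at most $k^{2D}$ for a bad one. Hence there are at most $R\,k^{D(R+1)}$ sequences $(S_1(x),\dots,S_R(x))$. Such a sequence determines $T_R(x)$, which proves (ii).
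\end{proof}

\subsection{Counting the patterns}\label{ss:patterns}

Proposition~\ref{p:values} gives no control over the times at which each value is taken. Near a fixed point, for instance, orbits may pass from one value to another in $2^N$ different ways. We remove such oscillations by taking a moving maximum along the orbit.

Given pairs $(A_i,B_i)_{i\in I}$, choose continuous functions $\psi_i^-<\psi_i^+$, both negative on $A_i$ and positive on $B_i$. By Lemma~\ref{l:gp} we may assume that the whole family $(\psi_i^\pm)$ is in general position.

Let $q,J\ge1$ be integers. For an array $\alpha=(\alpha_i^\pm(n))_{i\in I,\,n\ge0}$ with entries in $[0,1]$, define its \emph{output} $\Gamma\alpha$ by
\[
(\Gamma\alpha)_i(n)=\min\Bigl\{\alpha_i^+(n),\ \max_{0\le j<J}\alpha_i^-(n+jq)\Bigr\}.
\]
The output at times $n<N$ depends only on the entries at times $n<N+Jq$.

For $w\ge0$, a $0$--$1$ array $\alpha$ is \emph{$w$-admissible for $x$} if $\alpha_i^\pm(n)=1$ whenever $\psi_i^\pm(f^nx)>w$, and $\alpha_i^\pm(n)=0$ whenever $\psi_i^\pm(f^nx)<-w$. For $Z\subset X$ let $\Omega_w(Z,N)$ be the set of outputs, restricted to times $n<N$, of the arrays that are $w$-admissible for some point of $Z$. This set can only shrink as $w$ decreases.

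\begin{proposition}\label{p:patterns}
For every $\eps>0$ there are $q$, $J$ and $w>0$ with the following property. For infinitely many $N$, the space $X$ is covered by at most $e^{(h+\eps)N}$ sets $Z$ satisfying $\card\Omega_w(Z,N)\le e^{\eps N}$.
\end{proposition}

\begin{proof}
Choose $L$ and $J$ with $D\log2/L<\eps/2$ and $2\card I\cdot\log(J+1)/J<\eps/2$. Put $q=L!$. We claim that there is a constant $K$ such that
\begin{equation}\label{e:point}
\card\Omega_0(\{x\},\ell)\le Ke^{\eps\ell/2}\qquad(x\in X,\ \ell\ge1).
\end{equation}

Call the entry $\alpha_i^\pm(n)$ \emph{free} if $\psi_i^\pm(f^nx)=0$. All other entries of a $0$-admissible array are determined by $x$. Let $n_0\le\infty$ be the first time at which $f^{n_0}x$ is periodic. By general position, at most $D$ entries at times $n<n_0$ are free.

Suppose first that $n_0=\infty$, or that the period exceeds $L$. There are at most $D$ free entries in each period, so at most $2D+D(\ell+Jq)/L$ entries at times $n<\ell+Jq$ are free. This gives \eqref{e:point}.

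Suppose next that the period is at most $L$, so that it divides $q$. There are at most $2^D$ possible outputs at times $n<n_0-Jq$, and at most $2^{Jq\card I}$ at times $n_0-Jq\le n<n_0$. For the times $n\ge n_0$, fix $i$ and a residue class modulo $q$. Along this class $f^nx$ is a constant point $y$.

If $\psi_i^-(y)<0$, the output along the class is $0$. If $\psi_i^-(y)>0$, it is $1$. If $\psi_i^-(y)=0$, then $\psi_i^+(y)>0$, so the output is the moving maximum of $J$ consecutive terms of a $0$--$1$ sequence. In such an output, each run of ones that follows a zero has length at least $J$. Hence any $J$ consecutive terms have the form $1\cdots1\,0\cdots0\,1\cdots1$, with some blocks possibly empty. This leaves at most $(J+1)^2$ possibilities for them. Multiplying over all $i$ and all classes, we get at most
\[
(J+1)^{2q\card I\,(\ell/(qJ)+1)}
\]
outputs at times $n_0\le n<\ell$. This proves \eqref{e:point} in the remaining case.

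Fix $\ell$ with $Ke^{\eps\ell/2}\le e^{\eps\ell}$. Each $x$ has an open neighborhood $V$ and a number $w_x>0$ with the following property: if $n<\ell+Jq$ and $\psi_i^\pm(f^nx)\ne0$, then $\psi_i^\pm\circ f^n$ has constant sign on $V$ and absolute value greater than $w_x$ there. Then $\Omega_{w_x}(V,\ell)\subset\Omega_0(\{x\},\ell)$. By compactness we get a finite open cover $\mathcal V$ and $w>0$ with $\card\Omega_w(V,\ell)\le e^{\eps\ell}$ for all $V\in\mathcal V$.

Since $\htop(f^\ell)=\ell h$, for all large $N=m\ell$ the space $X$ is covered by at most $e^{(h+\eps)N}$ sets of the form $Z=\bigcap_{0\le j<m}f^{-j\ell}(V_j)$ with $V_j\in\mathcal V$. Every element of $\Omega_w(Z,N)$ is a concatenation of elements of the sets $\Omega_w(V_j,\ell)$. So there are at most $e^{\eps N}$ of them.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
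We verify the hypothesis of Lemma~\ref{l:baire} with $s_0=D+h/\log\lambda$. Let $s>s_0$ and pairs $(A_i,B_i)_{i\in I}$ be given. Choose first $R$ and then $\eps>0$ so that
\begin{equation}\label{e:choice}
D(1+1/R)\log\lambda+h+(C_R+1)\eps<s\log\lambda.
\end{equation}
Take $\psi_i^\pm$, $q$, $J$ and $w$ as in Subsection~\ref{ss:patterns}. Decreasing $w$, we may assume that $\psi_i^+\le-w$ on $A_i$ and $\psi_i^-\ge w$ on $B_i$. Let $N$ be one of the integers given by Proposition~\ref{p:patterns}, let $\mathcal Z$ be the corresponding cover, and put $k=\lceil(2\lambda^N)^{1/R}\rceil$.

Apply Proposition~\ref{p:values} to the pairs $(\{\psi_i^\pm\le-w\},\{\psi_i^\pm\ge w\})$, with $N+Jq$ in place of $N$. We obtain functions $a_i^\pm$ and a collection $\mathcal T$. Put
\[
u_i=\min\Bigl\{a_i^+,\ \max_{0\le j<J}a_i^-\circ f^{jq}\Bigr\}.
\]
Since $a_i^+=0$ on $A_i$ and $a_i^+=a_i^-=1$ on $B_i$, this is a Urysohn family for the given pairs.

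For each $x$ choose $Z\in\mathcal Z$ containing $x$, and $T\in\mathcal T$ as in Proposition~\ref{p:values}(iii). Let $\alpha^x$ be the array obtained by rounding each $a_i^\pm(f^nx)$ to a nearest element of $T$. Let $\beta^x$ be its output at times $n<N$. Maxima and minima do not increase errors, so
\begin{equation}\label{e:round}
|u_i(f^nx)-\beta^x_i(n)|\le k^{-R}\le\lambda^{-N}/2\qquad(i\in I,\ 0\le n<N).
\end{equation}

Rounding fixes $0$ and $1$. Hence for each $t\in T\setminus\{0\}$ the $0$--$1$ array $\mathbf 1[\alpha^x\ge t]$ is $w$-admissible for $x$. Its output at times $n<N$ is $\mathbf 1[\beta^x\ge t]$, which therefore belongs to $\Omega_w(Z,N)$. The entries of $\beta^x$ lie in $T$, so these outputs determine $\beta^x$. Thus for given $Z$ and $T$ there are at most $e^{C_R\eps N}$ possibilities for $\beta^x$.

Group the points of $X$ according to $(Z,T,\beta^x)$. By \eqref{e:round}, each group satisfies \eqref{e:osc}. The number of groups is at most
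\[
e^{(h+\eps)N}\cdot R\,k^{D(R+1)}\cdot e^{C_R\eps N}\le K'\,\lambda^{D(1+1/R)N}e^{(h+(C_R+1)\eps)N},
\]
where $K'$ depends only on $D$ and $R$. By \eqref{e:choice} this is at most $\lambda^{sN}$ once $N$ is large.
\end{proof}

\subsection{Discussion and an open question}

Neither bound in Theorem~\ref{t:main} can be improved in terms of $\odim(f)$ and $\htop(f)$. Theorem~\ref{t:tame} below shows that the lower bound is attained on tame graphs. The next example attains the upper bound.

\begin{example}
Let $X=\{0,1\}^{\mathbb N}\times[0,1]^k$, and let $f$ be the shift times the identity. Then $\htop(f)=\log2$, and $\odim(f)=k$ since $f$ is light. Let $d$ be a compatible metric with $\Lip_d(f)\le\lambda$. Write points as $(\xi,t)$, and let $\Theta_l$ be the $d$-distance to the set $\{t_l=0\}$.

By the Poincar\'e--Miranda theorem there is $\delta>0$ such that $\Theta=(\Theta_1,\dots,\Theta_k)$ maps each cube $\{\xi\}\times[0,1]^k$ over $(0,\delta)^k$. So the image of $X$ under $(\xi,\Theta)$ has positive measure for the product of the fair Bernoulli measure and Lebesgue measure.

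On the other hand, there is $\delta'>0$ such that points at distance less than $\delta'\lambda^{-n}$ have the same first $n$ symbols. So the image of a set of diameter $r$ has measure $O(r^{k+\log2/\log\lambda})$. It follows that $\Delta_f(\lambda)=k+\log2/\log\lambda$.
\end{example}

The proof of Lemma~\ref{l:baire} bounds the lower box dimension as well as the Hausdorff dimension. It gives information only along a sparse sequence of scales, which leaves the following open.

\begin{question}
For which maps does Theorem~\ref{t:main} hold with the upper box dimension in place of $\HD_d(X)$?
\end{question}

\section{Optimal metrics on tame graphs}\label{s:tame}

An arc in a continuum $G$ is \emph{free} if it becomes open in $G$ when its endpoints are removed. By \cite[Theorem 1.2]{BBPRV}, $G$ is a \emph{tame graph} exactly when it is the union of countably many free arcs and a countable set. So the set $F$ of points that lie in the interior of no free arc is countable. Every nondegenerate subcontinuum of $G$ then has nonempty interior, which shows that $G$ is Suslinian.

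On tame graphs we can compute $\Delta_f$ exactly. The result is a metric substitute for Parry's theorem that needs no monotonicity, transitivity or Markov property.

\begin{theorem}\label{t:tame}
Let $G$ be a nondegenerate tame graph, let $f\colon G\to G$ be continuous with $h=\htop(f)<\infty$, and let $\lambda>1$. Then there is a compatible metric $d$ with
\[
\Lip_d(f)\le\lambda\quad\text{and}\quad\HD_d(G)=\max\{1,h/\log\lambda\}.
\]
In particular, if $h>0$, there is a compatible metric with $\HD_d(G)=1$ and $\Lip_d(f)=e^h$.
\end{theorem}

\begin{proof}
By the lower bound in Theorem~\ref{t:main}, it suffices to verify the hypothesis of Lemma~\ref{l:baire} with $s_0=\max\{1,h/\log\lambda\}$. The last assertion is then the case $\lambda=e^h$, together with Theorem~\ref{t:DZG}. Fix $s>s_0$ and pairs $(A_i,B_i)_{i\in I}$. Choose $\eps>0$ with $e^{h+\eps}<\lambda^s$.

\emph{Step 1: finite separators.} For each $i$ take a continuous $\omega$ equal to $0$ on $A_i$ and $1$ on $B_i$, and a number $t\in(0,1)\setminus\omega(F)$. Cover $\omega^{-1}(t)$ by the interiors of finitely many free arcs that miss $A_i\cup B_i$. The union of these interiors with $\{\omega<t\}$ is an open set containing $A_i$. Its closure misses $B_i$, and its boundary consists of endpoints of the arcs. So the endpoints form a separator $W_i$. This stays true if each endpoint is moved slightly into its arc.

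Thus $W=\bigcup_iW_i=\{z_1,\dots,z_r\}$, where each $z_l$ belongs to the list for one index $i(l)$ and can be chosen at will in a small open subarc $H_l$ of a free arc. We choose the points in turn. We require that $z_l$ is not:
\begin{itemize}
\item in the boundary of any $\Fix(f^p)$;
\item a point whose preimage under some iterate of $f$ has nonempty interior;
\item in the orbit of an earlier $z_{l'}$, or in a set $f^{-n}(z_{l'})$ with $l'<l$.
\end{itemize}
By separability, the second condition excludes only countably many points. Applied to $z_{l'}$, it also makes the sets $f^{-n}(z_{l'})$ nowhere dense. So the excluded points form a meager subset of $H_l$, and the choice is possible.

Now each orbit contains at most one point of $W$. Moreover, if $z_l$ is periodic with least period $p_l$, then $f^{p_l}$ is the identity near $z_l$.

\emph{Step 2: itineraries.} The \emph{symbol} of a point records, for each $i$, whether it lies in $W_i$, and if not, on which side of $W_i$. The \emph{$n$-itinerary} of $x$ is the sequence of symbols of $x,\dots,f^{n-1}x$.

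The symbol is locally constant outside $W$, and takes at most three values near each $z_l$. The orbit of $x$ visits $W$ at most once, or else at the times $n_0+jp_l$, $j\ge0$. In the latter case $f^{n_0+jp_l}y=f^{n_0}y$ for all $y$ near $x$. So for every $\ell$, each $x$ has an open neighborhood whose points have at most three $\ell$-itineraries.

Take $\ell$ with $\log3<\eps\ell$, and a finite cover by such neighborhoods. Since $\htop(f^\ell)=\ell h$, there is a constant $K$ such that the number of $n$-itineraries is at most $Ke^{(h+\eps)n}$ for all $n\ge0$.

\emph{Step 3: the Urysohn family.} Given $N$, choose small pairwise disjoint arcs $T_l\subset H_l$ with $z_l$ in the interior of $T_l$, and put $T=\bigcup_lT_l$. By Step 1 we can arrange that for every $l$ and $0<j<N$, either $f^j(T_l)\cap T=\emptyset$ or $f^j$ is the identity on $T_l$.

Outside the arcs $T_l$ with $i(l)=i$, let $u_i$ be $0$ on the side of $W_i$ containing $A_i$, and $1$ on the other side. Extend it continuously over these arcs with values in $[0,1]$. On $G\setminus T$ the Urysohn family $u$ is locally constant and is determined by the symbol. In particular it is constant on each connected set $f^j(T_l)$ that misses $T$. On $T_l$ only $u_{i(l)}$ can vary.

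Group the points $x$ with $x,\dots,f^{N-1}x\notin T$ by their $N$-itinerary. Group the other points by four data: the first time $n$ with $f^nx\in T$, the index $l$ with $f^nx\in T_l$, the $n$-itinerary, and the value $u_{i(l)}(f^nx)$ up to $\lambda^{n-N}$. On such a group, the values of $u$ at a time before $n$ are constant. At a later time less than $N$ they are constant or repeat those at time $n$. So \eqref{e:osc} holds. The number of groups is at most
\[
Ke^{(h+\eps)N}+\sum_{n=0}^{N-1}rKe^{(h+\eps)n}\cdot2\lambda^{N-n}\le K(1+2rN)\max\{e^{h+\eps},\lambda\}^N,
\]
which is at most $\lambda^{sN}$ for large $N$.
\end{proof}

\begin{remark}
If $G=[0,1]$ has finite length in the metric $d$, then parametrizing by arc length gives a conjugate interval map with Lipschitz constant at most $\Lip_d(f)$. So for the examples of \cite{BR} mentioned in the introduction, an optimal metric must have infinite length, although its Hausdorff dimension is one.
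\end{remark}

\section{Entropy and the HausLip constant on Peano continua}\label{s:peano}

Finite dimension of $X$ alone does not imply $\HL(X,f)=\htop(f)$. Among Peano continua, the Suslinian hypothesis of Corollary~\ref{c:classes}(iii) is exactly what is needed.

\begin{theorem}\label{t:peano}
A Peano continuum $X$ is Suslinian if and only if $\HL(X,f)=\htop(f)$ for every continuous $f\colon X\to X$. If $X$ is not Suslinian, it admits a map with $\htop(f)=0$ and $\odim(f)=\infty$.
\end{theorem}

\begin{proof}
By Corollaries~\ref{c:dich} and~\ref{c:classes}, only the last assertion needs proof. Every nondegenerate continuum has arbitrarily small nondegenerate subcontinua. So by compactness there is a point $p$ each of whose neighborhoods contains uncountably many pairwise disjoint nondegenerate continua.

In each such family, uncountably many members miss a fixed smaller neighborhood of $p$. Also, $p$ has arbitrarily small neighborhoods that are Peano continua. We can therefore choose Peano continua $X=Y_0\supset Y_1\supset\cdots$, all neighborhoods of $p$ and with diameters tending to $0$, such that $Y_n\setminus Y_{n+1}$ contains an uncountable family $\mathcal C_n$ of pairwise disjoint nondegenerate continua. Passing to an uncountable subfamily, we may assume that every member of $\mathcal C_n$ meets both sets of a fixed pair $(A_n,B_n)$. We may also assume that $\mathcal C_n$ has no isolated points in the Hausdorff metric.

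Fix $n$. We use a standard Cantor scheme (compare \cite{CL}). For the finite binary words $v$, choose inductively $K_v\in\mathcal C_n$ and closed neighborhoods $O_v\subset X\setminus Y_{n+1}$ of $K_v$, such that $O_{v0}$ and $O_{v1}$ are disjoint subsets of $O_v$. The compact set
\[
Z_n=Y_n\cap\bigcap_m\bigcup_{|v|=m}O_v
\]
maps continuously onto $\{0,1\}^{\mathbb N}$ in the natural way. Each fiber contains a Hausdorff limit of continua $K_v$, hence a continuum meeting both $A_n$ and $B_n$.

Compose this map with a continuous surjection onto $[2^{-n-1},2^{-n}]$. Extend the result to a continuous $\omega_n\colon X\to[0,2^{-n}]$ vanishing on $Y_{n+1}$. Then $\omega=\sup_n\omega_n$ is continuous, equals $\omega_n$ on $Z_n$, and is at most $2^{-n}$ on $Y_n$.

By the Hahn--Mazurkiewicz theorem there is a continuous $\kappa\colon[0,1]\to X$ that maps $[2^{-n-1},2^{-n}]$ onto $Y_{n+1}$ for every $n\ge 0$, and sends $0$ and all the points $2^{-n}$ to $p$. Put $f=\kappa\circ\omega$. Then $f(Y_n)\subset Y_{n+1}$. So the diameter of $f^n(X)$ tends to $0$, and $\htop(f)=0$.

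For every $y\in Y_{n+1}$, the set $f^{-1}(y)\cap Y_n$ contains a continuum meeting $A_n$ and $B_n$. It therefore meets every separator for this pair. Let $C_n$ be separators for $(A_n,B_n)$, $n=0,\dots,k$. Starting from any point $y_{k+1}\in Y_{k+1}$ and going backwards, choose $y_n\in C_n\cap Y_n$ with $f(y_n)=y_{n+1}$. Then $y_0\in\bigcap_{n=0}^kf^{-n}(C_n)$. So there are essential families of every size.
\end{proof}

In particular, the square carries a continuous map whose orbits converge uniformly to a fixed point, but which is not Lipschitz for any compatible metric of finite Hausdorff dimension.

\end{document}
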